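# The complexity of rewriting monotonically determined recursive queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a query is monotonically determined over a set of views, its answer is a monotone function of the view image. We find the worst-case data complexity of this function for queries and views in Datalog and its standard fragments. Conjunctive views alone, and frontier-guarded views alone, are known to yield Datalog rewritings. We show that mixing them makes the problem ExpTime-complete, and coNP-complete for frontier-guarded queries. Over unions of conjunctive queries, it is exactly as hard as separating disjoint NP pairs. Over Datalog views, it is coNP-complete for monadic and frontier-guarded queries, while for Datalog queries there may be no computable separator. In none of these cases does fixpoint logic with counting suffice. This settles the rewritability questions of Benedikt, Kikot, Ostropolski-Nalewaja and Romero. We also show that the positive results for regular path queries fail once the query asks for a closed walk.

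## 1 Introduction

A query is *determined* over a set of views if its answer can be recovered from the contents of the views. It is *monotonically determined* if the answer can be recovered by a monotone function [16]. In either case the query can be answered without access to the base data, and one wants to know at what cost.

For conjunctive queries (CQs) and their unions (UCQs), monotonic determinacy gives a rewriting of the same kind. For recursive queries the natural hope is a rewriting in Datalog. Failing that, one hopes for an efficient *separator*: any function that computes the answer from the view image.

The following is known for recursive queries.

- For regular path queries (RPQs) and views, monotonic determinacy is decidable [8] and implies Datalog rewritability [13].
- For Datalog queries, it implies Datalog rewritability if the views are all CQs [12], or all in frontier-guarded Datalog (FGDL) [4].
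- For queries in Monadic Datalog (MDL), these two kinds of views may be mixed [4].
- An MDL query over UCQ views need not have a Datalog rewriting, although the known example has one in stratified Datalog. For Datalog queries and views, no computable function bounds the running time of separators [4].

Benedikt, Kikot, Ostropolski-Nalewaja and Romero [4] left three questions about rewritability open.

1. Do FGDL and Datalog queries have Datalog rewritings over a mix of FGDL and CQ views?
2. Over UCQ views, does a larger language such as stratified Datalog suffice?
3. Over Datalog views, does restricting the query to FGDL bound the complexity of separators?

To our knowledge they have remained open; see [3] for a later summary of the area.

Certain answers over views are often coNP-hard [1, 7], but this does not answer the questions. A separator has to be correct only on view images. For RPQs, certain answers can be coNP-hard and yet polynomial-time separators always exist. A lower bound must therefore produce its hard instances as *exact* view images, and the views must not give away the answer.

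**Example 1.** Think of $r$ as a register, with $A(r,x)$ saying that its bit at position $x$ is 1, and $B(r,x)$ that this bit is 0. Consider the CQ view
$$\mathrm{Join}(x,y) := \exists r\; A(r,x)\wedge B(r,y).$$
On an instance with $m$ positions and one register for each of the $2^m$ bit strings, Join is the inequality relation. A register with contradictory contents would add a fact $\mathrm{Join}(x,x)$. So a view of quadratic size certifies the consistency of exponentially many hidden values. We will see that guarded recursion can run an ExpTime computation on these values.

**Our results.** We answer all three questions and give a tight bound in every remaining case.

| Query \ Views | CQ | FGDL | FGDL + CQ | UCQ | Datalog |
|---|---|---|---|---|---|
| UCQ | UCQ | UCQ | UCQ | UCQ | UCQ |
| MDL | Datalog | Datalog | Datalog | **NP pairs** [Th. 5] | **coNP** [Th. 7] |
| FGDL | Datalog | Datalog | **coNP** [Th. 4] | **NP pairs** [Th. 5] | **coNP** [Th. 7] |
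| Datalog | Datalog | Datalog | **ExpTime** [Th. 3] | **NP pairs** [Th. 5] | **not computable** [Th. 8] |

*Table 1: Answering a monotonically determined query from the views. Plain entries are rewriting languages from [4, 12]. Bold entries cite the lower bounds; the upper bounds are in Theorem 2.*

**Theorem 1.** *Consider the monotonically determined pairs of a query and views that belong to a bold entry of Table 1.*

1. *For coNP and ExpTime: every pair has a separator in that class, and for some pair every separator is hard for it.*
2. *For NP pairs: the positive and the negative view images of every pair form two disjoint NP sets, and any two disjoint NP sets reduce to some pair.*
3. *For Datalog queries and views: some pair has no computable separator.*
4. *In every bold entry, some pair has no rewriting in infinitary counting logic with finitely many variables. In particular it has none in stratified Datalog or in fixpoint logic with counting.*

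The ExpTime bound needs just one unguarded view, the one in Example 1, and it rules out polynomial-time separators unconditionally. Over UCQ views, polynomial-time separators always exist if and only if every disjoint NP pair [14] is separable in polynomial time. That would imply P = NP ∩ coNP.

The method also applies to graph databases. For the query $\exists x\,L(x,x)$, with $L$ regular, and RPQ views, monotonic determinacy is undecidable and separators are as hard as disjoint NP pairs (Theorem 6). So the results of [8, 13] do not extend even to conjunctive RPQs with a single atom.

**Techniques.** Our upper bounds apply standard results on monadic second-order logic to two separators that are implicit in [4, 12]. In the lower bounds, one view image can be explained in two ways, and the witness for either explanation is hidden.

Switching between explanations with a nullary relation comes from Nash, Segoufin and Vianu [16], who also related determinacy of first-order queries to NP ∩ coNP. Generating grids by product views comes from [4]. The parity construction follows [2, 4, 6]. The new ingredients are the registers of Example 1 and a promise problem about tilings whose instances can be made exact view images.

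**Organization.** Section 2 fixes notation and Section 3 collects tools. Section 4 proves the upper bounds. Sections 5–7 prove the lower bounds, and Section 8 proves part 4 of Theorem 1. Section 9 concludes.

## 2 Preliminaries

**Instances and queries.** An instance is a finite set of facts. We write $I\to I'$ if there is a homomorphism from $I$ to $I'$, and $[n]$ for $\{1,\dots,n\}$.

Datalog rules contain no constants or equalities, and the variables in a head are distinct. An *approximation* of a Datalog query is a CQ obtained by completely unfolding its rules. We identify it with its canonical instance. The answers of the query on $I$ are the images of the heads of its approximations under homomorphisms into $I$. In particular, Datalog queries are preserved by homomorphisms.

In *MDL*, all intensional relations have arity at most one. In *FGDL*, each rule has an extensional atom containing all head variables. Rules with at most one head variable count as guarded, which does not change the expressive power. An *RPQ* is given by a regular language of nonempty words over binary relations. It selects the endpoints of the walks labelled by these words.

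A query is *MSO-definable* if it is definable in monadic second-order logic with quantification over sets of elements and sets of facts. FGDL queries are MSO-definable, since their intensional relations consist of projections of facts. So are CQs.

**Views and separators.** For a finite set of views $\mathbf V$, let $\mathbf V(I)$ be the view image of $I$. An *atomic* view copies a base relation and has the same name. The query $Q$ is always Boolean. It is *monotonically determined* over $\mathbf V$ if $I\models Q$ and $\mathbf V(I)\subseteq\mathbf V(I')$ imply $I'\models Q$. For Datalog, allowing infinite instances gives the same notion [4]. Put
$$\mathrm{Yes}=\{\mathbf V(I): I\models Q\},\qquad \mathrm{No}=\{\mathbf V(I): I\not\models Q\}.$$
A *separator* is a Boolean function on all view instances that is true on Yes and false on No. An *$\mathcal L$-rewriting* is a separator definable in the language $\mathcal L$. Complexity is measured with $Q$ and $\mathbf V$ fixed.

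A pair $(L_1,L_0)$ of disjoint languages *reduces* to $(Q,\mathbf V)$ if a polynomial-time map sends $L_1$ into Yes and $L_0$ into No. We call $(Q,\mathbf V)$ *$\mathcal C$-hard* if this holds for some $\mathcal C$-complete $L_1$ and its complement $L_0$. Every separator is then $\mathcal C$-hard.

## 3 Realizations, walks and tilings

**Two canonical separators.** Let $\mathbf V$ be a set of Datalog views. To form a *realization* of a view instance $J$, choose for each fact $V(\bar a)$ an approximation of the definition of $V$. Substitute $\bar a$ for its head and fresh elements for its other variables. The realization is the union of these *pieces*. Two properties are immediate:

- every realization $K$ of $J$ satisfies $J\subseteq\mathbf V(K)$;
- if $J\to\mathbf V(I)$, then some realization of $J$ maps to $I$.

The next lemma restates the certain-answer rewriting of [12] and the homomorphic determinacy lemma of [4].

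**Lemma 1.** *If a Datalog query $Q$ is monotonically determined over $\mathbf V$, then both of the following are separators:*

- *$\mathrm{Cert}(J)$: every realization of $J$ satisfies $Q$;*
- *$\mathrm{Poss}(J)$: $\mathbf V(A)\to J$ for some approximation $A$ of $Q$.*

*Proof.* Let $J=\mathbf V(I)$. If $I\models Q$, then Cert holds by monotonic determinacy, and Poss holds because some approximation maps to $I$.

If Cert holds, then a realization that maps to $I$ satisfies $Q$, and so does $I$. If $\mathbf V(A)\to J$, then some realization $K$ of $\mathbf V(A)$ maps to $I$. Since $A\models Q$ and $\mathbf V(A)\subseteq\mathbf V(K)$, we get $K\models Q$, and hence $I\models Q$. ∎

**Marked walks.** Let $P_n$ be the instance with facts $\mathrm{Begin}(1)$, $\mathrm{End}(n)$, and $\mathrm{Succ}(i,i+1)$ for $1\le i<n$. A *marked walk* of length $n$ is the sequence of images of $1,\dots,n$ under a homomorphism from $P_n$. We use the rules

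```
Al(x,y)   ← Begin(x), Begin(y)
Al(x',y') ← Al(x,y), Succ(x,x'), Succ(y,y')
Uneven    ← Al(x,y), End(x), Succ(y,y'), ToEnd(y')
```

Here ToEnd is the MDL query saying that an End element is reachable in zero or more steps. The relation Al links equal positions of any two marked walks. Uneven holds exactly when there are marked walks of different lengths.

On $P_n$, the relation Al is equality, and the complements of equality and of the input relations are Datalog-definable. So the capture of polynomial time by Datalog on successor structures [11, 18] gives the following.

**Fact 1.** *Let $B_n$ be an instance with elements in $[n]$, over a fixed schema of positive arities, computable in time polynomial in $n$. Then some Datalog program outputs $B_n$ on $P_n$ for every $n$.*

**Tilings.** A *tiling problem* $T$ is a nonempty finite structure with binary relations Hor, Ver and unary relations Init, Fin. Its elements are *tiles*.

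The structure $\mathrm{Grid}_{m,n}$ has the *cells* $[m]\times[n]$ as elements. Hor joins $(i,j)$ to $(i+1,j)$, and Ver joins $(i,j)$ to $(i,j+1)$. Init holds of $(1,1)$ and Fin of $(m,n)$. A *tiling* is a homomorphism from a grid to $T$, and $T$ is *solvable* if it has one.

We use the usual encoding of computations by tilings (see [5]). Rows are configurations, halting configurations repeat, and an extra track carries the input.

**Fact 2.** *From a nondeterministic one-tape machine $M$ one can compute a tiling problem $T_M$ and a map $\lambda$ from its tiles onto $\{0,1,\Box\}$ with these properties.*

1. *In every tiling, $\lambda$ spells a word $x\Box\cdots\Box$ on the bottom row, where $M$ accepts $x$.*
2. *Suppose $M$ accepts $x$ in time $t$ and space $s\ge|x|$. For all $m\ge s+2$ and $n\ge t+2$, there is a tiling of $\mathrm{Grid}_{m,n}$ in which every row spells $x\Box^{m-|x|}$ and every tile of the top row is Ver-related to itself.*

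Our hard instances come from two kinds of structures over the same schema.

- A *column structure* $G$ is divided into columns $1,\dots,m$. Its Hor edges lead from a column to the next, and its Ver edges stay inside a column. A *thread* is a column-preserving homomorphism $\mathrm{Grid}_{m,n}\to G$, for some $n\ge2$.
- A *cover* $G$ comes with a homomorphism $\pi:G\to\mathrm{Grid}_{m,m}$, where $m\ge2$. All elements over $(1,1)$ are in Init, and all elements over $(m,m)$ are in Fin. A *section* is a homomorphism $\sigma:\mathrm{Grid}_{m,m}\to G$ with $\pi\sigma$ the identity.

Every cover is a column structure, and every section is a thread. If $T$ is unsolvable, $G$ cannot both have a thread and map to $T$. Telling these two cases apart is hard.

**Lemma 2.** *Let $L_0\in\mathrm{NP}$, and let $L_1$ be disjoint from $L_0$.*

1. *If $L_1\in\mathrm{PSpace}$, there are an unsolvable $T$ and a polynomial-time map from words $x$ to column structures $G_x$ such that $G_x$ has a thread when $x\in L_1$, and $G_x\to T$ when $x\in L_0$.*
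2. *If $L_1\in\mathrm{NP}$, the same holds with covers and sections.*

*Proof.* Take machines $M_1,M_0$ witnessing the assumptions, with tiling problems $T_1,T_0$. The tiles of $T$ are the pairs $(t_1,t_0)$ with $\lambda(t_1)=\lambda(t_0)$, and its relations are componentwise. A tiling by $T$ would give a word accepted by both machines, so $T$ is unsolvable.

(1) Choose $m$, polynomial in $|x|$, to exceed by two the space of both machines and the time of $M_0$. The elements of $G_x$ are the triples $(i,j,t)$ with $i,j\in[m]$ and $t\in T_1$ such that $\lambda(t)$ is the $i$-th letter of $x\Box^{m-|x|}$. Such a triple lies in column $i$. A relation holds of triples when it holds both of their cells in $\mathrm{Grid}_{m,m}$ and of their tiles. In addition, Ver joins $(i,m,t)$ to $(i,m,t')$ whenever $\mathrm{Ver}(t,t')$.

If $x\in L_1$, take a tiling $\tau_1$ of some $\mathrm{Grid}_{m,n}$ with $n\ge m$, as in Fact 2. Then $(i,j)\mapsto(i,\min(j,m),\tau_1(i,j))$ is a thread. If $x\in L_0$, take such a tiling $\tau_0$ of $\mathrm{Grid}_{m,m}$ by $T_0$. Then $(i,j,t)\mapsto(t,\tau_0(i,j))$ is a homomorphism to $T$.

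(2) Let $m$ also exceed the time of $M_1$ by two. Omit the additional Ver edges. Delete the elements over $(1,1)$ that are not in Init and those over $(m,m)$ that are not in Fin. The same two maps work, with $n=m$. ∎

We say that $(Q,\mathbf V)$ *simulates* $T$ on column structures, or on covers, if there is a polynomial-time map $G\mapsto J(G)$ such that:

- (T1) if $T$ is unsolvable, then $Q$ is monotonically determined over $\mathbf V$;
- (T2) if $G$ has a thread (for covers, a section), then $J(G)\in\mathrm{Yes}$;
- (T3) if $G\to T$, then $J(G)\in\mathrm{No}$.

## 4 Upper bounds on separators

We need the composition property of MSO (see [10]).

**Fact 3.** *Let $Q$ be MSO-definable and let $\bar a$ be a tuple of distinct elements. Instances with distinguished tuple $\bar a$ fall into finitely many classes such that the following holds. If $A$ and $A'$ are in the same class, and $C$ shares with them only elements of $\bar a$, then $C\cup A\models Q$ if and only if $C\cup A'\models Q$.*

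**Theorem 2.** *Let a Datalog query $Q$ be monotonically determined over Datalog views $\mathbf V$.*

1. *If $Q$ is MSO-definable, there is a separator in coNP.*
2. *If the views are MSO-definable, there is a separator in ExpTime.*
3. *If the views are all UCQs or all RPQs, then Yes and No are in NP.*

*Proof.* (1) We show that Cert is in coNP. For each view and each equality pattern of its arguments, the possible pieces fall into finitely many classes of Fact 3. Fix one representative piece from each of these classes.

In any realization of $J$ we can replace the pieces by representatives, one at a time, without changing the value of $Q$. So if some realization falsifies $Q$, one built from representatives does. It has linear size, and can be guessed and checked in polynomial time.

(2) We show that Poss is in ExpTime. Each approximation $A_t$ of $Q$ is described by a derivation tree $t$ over the finite alphabet of rules. Its elements are the pairs (node, variable), up to the identifications between a parent and its children. The instance $A_t$, with its facts as objects, is obtained from $t$ by an MSO transduction. Hence for each $k$-ary view $V$ there is a fixed tree automaton that reads $t$ with $k$ marked pairs and accepts exactly when these form a $V$-fact of $\mathbf V(A_t)$ [10].

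Given $J$, label each pair with an element of $J$ or with a new symbol $\bot$, giving identified pairs the same label. These labelled derivation trees are recognized by an automaton of size polynomial in $|J|$. Call such a tree *faulty* if its labelling sends some fact of $\mathbf V(A_t)$ outside $J$. Then $\mathrm{Poss}(J)$ holds exactly when some labelled derivation tree is not faulty.

Faulty trees are recognized by a nondeterministic automaton of polynomial size. It guesses a view $V$, a tuple of labels $\bar b$ with $V(\bar b)\notin J$, and marked pairs carrying these labels. It then runs the automaton for $V$. Complementing it, intersecting, and testing emptiness take exponential time.

(3) Every view image has a preimage of polynomial size. For UCQs, keep one match for each view fact, as observed in [4]. For RPQs there is a preimage of quadratic size [13, Lemma 4.1]. All preimages agree on $Q$, so it suffices to guess a small one and evaluate $Q$ on it. ∎

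## 5 Mixing guarded and conjunctive views

In both constructions of this section, the only view outside FGDL is the view Join of Example 1.

**Theorem 3.** *There is a Datalog query $Q$, monotonically determined over a set $\mathbf V$ consisting of Join and FGDL views, such that $(Q,\mathbf V)$ is ExpTime-hard.*

*Proof.* Fix an alternating polynomial-space machine that decides an ExpTime-complete language and halts on all branches [9]. Assume that every non-halting configuration has two successors. Code configurations by bit strings, with a block of fixed length for each tape cell, so that a configuration and its successors have codes of equal length. A configuration about to leave the allotted tape counts as halting and rejecting.

For $b\in\{0,1\}$, define two sets of triples of equally long words.

- $\mathrm{Base}_b$ contains $(w,w,w)$ if $w$ is halting with verdict $b$.
- $\mathrm{Step}_1$ contains $(w,w',w'')$ if $w$ is universal with successors $w',w''$, or if $w$ is existential and $w'=w''$ is one of its successors. $\mathrm{Step}_0$ is defined with "universal" and "existential" exchanged.

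These are regular languages over $\{0,1\}^3$. Let $S_b$ be the least set that contains the words occurring in $\mathrm{Base}_b$, and contains $w$ whenever $(w,w',w'')\in\mathrm{Step}_b$ and $w',w''\in S_b$. Thus $S_1$ and $S_0$ are the accepting and the rejecting configurations, and they are disjoint. Mapping an input to its padded initial configuration reduces the language of the machine to $S_1$ and its complement to $S_0$.

*The query and views.* The base relations are Succ, Begin, End, $A$, $B$, a unary relation Root, and a 4-ary relation Guard. Write $\mathrm{Bit}_1$ for $A$ and $\mathrm{Bit}_0$ for $B$. An element $r$ *spells* $w$ along a marked walk $x_1,\dots,x_{|w|}$ if $\mathrm{Bit}_{w_i}(r,x_i)$ holds for all $i$.

For each of the four regular languages $K$, take an automaton with initial state $p_0$. Write $\bar r$ for $r_1,r_2,r_3$. For a transition from $p$ to $p'$ on the letter $(a,b,c)$, include the rule

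```
K_p(r̄,x) ← Guard(r̄,x), Bit_a(r1,x), Bit_b(r2,x), Bit_c(r3,x),
            Succ(x,y), K_p'(r̄,y)
```

If $p'$ is final, also include this rule with $\mathrm{End}(x)$ in place of the last two atoms. Then add

```
K(r̄)      ← Guard(r̄,x), Begin(x), K_p0(r̄,x)
Val_b(r1) ← Base_b(r1,r2,r3)
Val_b(r1) ← Step_b(r1,r2,r3), Val_b(r2), Val_b(r3)
Φ_b       ← Root(r), Val_b(r)
```

This program is in FGDL. If $K(\bar r)$ holds, then $r_1,r_2,r_3$ spell a triple in $K$ along some marked walk.

The views are the atomic views Succ, Begin and End, the view Join, the Boolean view $\Phi_1\vee\Phi_0$, and
$$\mathrm{In}_b(x):=\exists r\;\mathrm{Root}(r)\wedge\mathrm{Bit}_b(r,x)\qquad(b=0,1).$$
Let Clash be the following Datalog query over the views:

```
Clash ← Uneven
Clash ← Al(x,y), Join(x,y)
Clash ← Al(x,y), In_1(x), In_0(y)
```

Put $Q:=\Phi_1\vee\mathrm{Clash}$, with the view symbols replaced by their definitions.

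*Monotonic determinacy.* We claim that in an instance without Clash, $\mathrm{Val}_b(r)$ implies that $r$ spells a word of $S_b$.

In such an instance all marked walks have the same length. If $r$ spelled two different words, a position where they differ would give $\mathrm{Al}(x,y)$ and $\mathrm{Join}(x,y)$. So each element spells at most one word. The claim now follows by induction on derivations: the words that $r_2$ and $r_3$ spell in the Step atom are the words that the induction hypothesis places in $S_b$.

Suppose that $I\models Q$, $\mathbf V(I)\subseteq\mathbf V(I')$ and $I'\not\models Q$. Clash is monotone in the views, so it fails in both instances. Hence $I\models\Phi_1$, and the Boolean view gives $I'\models\Phi_0$.

By the claim, a root of $I$ spells some $w\in S_1$, and a root of $I'$ spells some $w'\in S_0$. Both marked walks, with their In facts, appear in $\mathbf V(I')$. They have equal length and $w\ne w'$. So the last rule derives Clash in $I'$, a contradiction.

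*Hardness.* Let $z\in S_1\cup S_0$ have length $m$. Let $I_z$ consist of:

- the path $P_m$;
- one register $w$ for each $w\in\{0,1\}^m$, with the facts $\mathrm{Bit}_{w_i}(w,i)$;
- all Guard facts on three registers and a position;
- the fact $\mathrm{Root}(z)$.

In $I_z$, $\mathrm{Val}_b$ is exactly $S_b\cap\{0,1\}^m$. The view image consists of $P_m$, the facts $\mathrm{In}_{z_i}(i)$, the facts $\mathrm{Join}(i,j)$ for $i\ne j$, and the true Boolean view. It can be computed from $z$ in polynomial time, without building $I_z$.

Clash fails on this image, since Al is equality. So $I_z\models Q$ if and only if $z\in S_1$. ∎

The query Clash is not guarded. For guarded queries we test alignment differently, using the elements that witness Join facts.

**Proposition 1.** *Every tiling problem $T$ is simulated on column structures by an FGDL query and a set of views consisting of Join and FGDL views.*

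*Proof.* The base relations are Succ, Begin, End, Init, Fin, $A$, $B$, a ternary relation Guard, a unary relation $\mathrm{Tile}_t$ for each tile $t$, and a nullary relation Check. Fix a tile $t^*$. Let $\mathrm{Cell}(r,s,x)$ abbreviate $\mathrm{Guard}(r,s,x),B(r,x),A(s,x),\mathrm{Tile}_{t^*}(x)$. Define $\Phi$ by

```
Row(r,s,x) ← Cell(r,s,x), End(x)
Row(r,s,x) ← Cell(r,s,x), Succ(x,y), Row(r,s,y)
Top(r,s,x) ← Cell(r,s,x), End(x), Fin(x)
Top(r,s,x) ← Cell(r,s,x), Succ(x,y), Top(r,s,y)
Up(r)      ← Begin(x), Top(r,s,x)
Up(r)      ← Begin(x), Row(r,s,x), Up(s)
Φ          ← Begin(x), Init(x), Row(r,s,x), Up(s)
```

So $\Phi$ asks for $n\ge2$ marked walks, called *rows*, and elements $r_0,\dots,r_n$ such that $\mathrm{Cell}(r_{j-1},r_j,x)$ holds for all $x$ in row $j$. The first row must start in Init and the last must end in Fin. Note that $\mathrm{Join}(x,y)$ then holds for every $x$ in row $j$ and every $y$ in row $j+1$.

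Let $\mathrm{Pair}(r,x,y)$ abbreviate $A(r,x),B(r,y)$. Define the MDL query Viol by

```
Col(r) ← Pair(r,x,y), Begin(x), Begin(y)
Col(s) ← Col(r), Pair(r,x,y), Succ(x,x'), Succ(y,y'), Pair(s,x',y')
Viol   ← Col(r), Pair(r,x,y), End(x), Succ(y,y')
Viol   ← Col(r), Pair(r,x,y), Succ(x,x'), End(y)
Viol   ← Col(r), Pair(r,x,y), Tile_t(x), Tile_t'(y)   for (t,t') ∉ Ver
Viol   ← Succ(x,y), Tile_t(x), Tile_t'(y)             for (t,t') ∉ Hor
Viol   ← Init(x), Tile_t(x)                           for t ∉ Init
Viol   ← Fin(x), Tile_t(x)                            for t ∉ Fin
```

The views are:

- the atomic views Succ, Begin, End, Init and Fin;
- Join, and $\mathrm{Node}(x):=\bigvee_t\mathrm{Tile}_t(x)$;
- the Boolean views $\Phi\vee\mathrm{Check}$ and $W:=\mathrm{Check}\wedge\mathrm{Viol}$.

Put $Q:=\Phi\vee W$.

(T1) Suppose that $I\models Q$, $\mathbf V(I)\subseteq\mathbf V(I')$ and $I'\not\models Q$. Since $W$ is a view, $I\models\Phi$. So $I'$ satisfies Check and not Viol.

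The rows of $I$ are marked walks of $I'$. By the view Node, we can choose in $I'$ a tile for each of their elements. Let $x_1,\dots,x_k$ and $y_1,\dots,y_l$ be consecutive rows. For $i\le\min(k,l)$, the view Join gives some $s_i$ with $\mathrm{Pair}(s_i,x_i,y_i)$ in $I'$. By induction $\mathrm{Col}(s_i)$ holds. As Viol fails, $k=l$, and the chosen tiles form a tiling. So $T$ is solvable.

Now let $G$ have $m$ columns. The instance $J(G)$ has the elements of $G$, all of them in Node. Succ is Hor, Begin is column 1, End is column $m$, and Init and Fin are as in $G$. The fact $\mathrm{Join}(u,v)$ holds if $u,v$ are in different columns or $\mathrm{Ver}(u,v)$ holds. The view $\Phi\vee\mathrm{Check}$ is true and $W$ is false.

Let $K$ be the base instance that has these five atomic relations and, for each fact $\mathrm{Join}(u,v)$, a fresh $r$ with $\mathrm{Pair}(r,u,v)$.

(T2) Let $g:\mathrm{Grid}_{m,n}\to G$ be a thread. Add to $K$ the facts $\mathrm{Tile}_{t^*}(u)$ for all $u\in G$. Add also the facts $\mathrm{Cell}(r_{j-1},r_j,g(i,j))$, with $r_0,\dots,r_n$ fresh. Then $\Phi$ holds, and $W$ fails because Check is absent. The new elements witness only the Join facts on pairs $(g(i,j),g(i',j+1))$, and these are already in $J(G)$. So the view image is $J(G)$.

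(T3) Let $h:G\to T$. Add to $K$ the fact Check and the facts $\mathrm{Tile}_{h(u)}(u)$. There are no Guard facts, so $\Phi$ fails. By induction, $\mathrm{Col}(r)$ holds only if the unique pair witnessed by $r$ lies within one column, and such a pair is a Ver edge. So Viol fails, $Q$ is false, and the view image is $J(G)$. ∎

Apply Lemma 2(1) with $L_0=\mathrm{SAT}$ and $L_1$ its complement. Proposition 1 then gives:

**Theorem 4.** *There is an FGDL query $Q$, monotonically determined over a set $\mathbf V$ consisting of Join and FGDL views, such that $(Q,\mathbf V)$ is coNP-hard.*

## 6 UCQ views and regular path views

We now list the cells of $\mathrm{Grid}_{m,m}$ row by row along a single path. Each cell has one of five *kinds*:

- *first*, for $(1,1)$;
- *second*, for $(1,2)$;
- *last*, for $(m,m)$;
- *end*, for the other cells of column $m$;
- *mid*, for the remaining cells.

The kinds first, second and mid are *inner*. The word of kinds lies in the regular language
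$$\mathcal K=\mathit{first}\cdot\mathit{mid}^*\cdot\mathit{end}\cdot\mathit{second}\cdot(\mathit{mid}+\mathit{end})^*\cdot\mathit{last}.$$
Not every word of $\mathcal K$ comes from a grid, but local conditions can enforce this.

**Lemma 3.** *Let $\kappa_1\cdots\kappa_\ell\in\mathcal K$, with $\kappa_{m+1}=\mathit{second}$. Let $t_1,\dots,t_\ell$ be tiles of $T$, and let $\uparrow$ be a binary relation on $[\ell]$. Suppose that:*

- *(S1) $1\uparrow m+1$;*
- *(S2) if $p\uparrow q$ and $p,q<\ell$, then $p+1\uparrow q+1$;*
- *(S3) if $p\uparrow q$, then $\mathrm{Ver}(t_p,t_q)$, and $\kappa_p$ is inner exactly when $\kappa_q$ is;*
- *(S4) if $\kappa_p$ is inner, then $\mathrm{Hor}(t_p,t_{p+1})$;*
- *(S5) $\mathrm{Init}(t_1)$ and $\mathrm{Fin}(t_\ell)$.*

*Then $T$ is solvable.*

*Proof.* By (S1) and (S2), $p\uparrow p+m$ for all $p\le\ell-m$. Among the first $m$ positions, only $m$ is not inner. So by (S3) the non-inner positions are exactly the multiples of $m$, and $\ell$ is one of them. Hence $(i,j)\mapsto t_{(j-1)m+i}$ is a tiling of $\mathrm{Grid}_{m,\ell/m}$. ∎

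Call two elements $u,v$ of a cover *compatible* if every Hor or Ver edge between $\pi(u)$ and $\pi(v)$, in either direction, also holds between $u$ and $v$. Any two elements in the image of a section are compatible.

**UCQ views.** The view image will show all elements over each cell, and hide which of them is selected.

**Proposition 2.** *Every tiling problem $T$ is simulated on covers by an MDL query and UCQ views.*

*Proof.* The base schema has binary relations Succ, Sel, Above, NotAbove, Ok and $\mathrm{Own}_t$ for each tile $t$. It has unary relations Cell and $\mathrm{Kind}_\kappa$ for each kind $\kappa$, and a nullary relation Check.

Let $\Phi$ ask for a Succ-walk $x_1,\dots,x_\ell$ whose kinds spell a word of $\mathcal K$ and in which every $x_p$ has some $u_p$ with $\mathrm{Sel}(x_p,u_p)$. This is an MDL query, with one unary predicate for each state of an automaton for $\mathcal K$. Let Viol be the union of these Boolean CQs:

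```
(0) Sel(x,u)
(1) Kind_first(x), Kind_second(y), NotAbove(x,y)
(2) Above(x,y), Succ(x,x'), Succ(y,y'), NotAbove(x',y')
(3) Above(x,y), Own_t(x,u), Own_t'(y,v), Ok(u,v)    for (t,t') ∉ Ver
    Above(x,y), Kind_κ(x), Kind_κ'(y)     if exactly one of κ, κ' is inner
(4) Kind_κ(x), Succ(x,y), Own_t(x,u), Own_t'(y,v), Ok(u,v)
                                          for κ inner and (t,t') ∉ Hor
(5) Kind_first(x), Own_t(x,u)             for t ∉ Init
    Kind_last(x), Own_t(x,u)              for t ∉ Fin
```

The views are the atomic views Succ and $\mathrm{Kind}_\kappa$, together with

```
V_cell(x)   := ∃u Sel(x,u)  ∨  (Check ∧ Cell(x))
V_own(x,u)  := Sel(x,u)  ∨  ⋁_t Own_t(x,u)
V_pair(x,y) := ∃u,v (Sel(x,u) ∧ Sel(y,v))  ∨  Above(x,y)  ∨  NotAbove(x,y)
V_ok(u,v)   := ∃x,y (Sel(x,u) ∧ Sel(y,v))  ∨  Ok(u,v)
W           := Check ∧ Viol
```

Put $Q:=\Phi\vee W$.

(T1) Suppose that $I\models Q$, $\mathbf V(I)\subseteq\mathbf V(I')$ and $I'\not\models Q$. Then $I\models\Phi$, with witnesses $x_p,u_p$. The walk and its kinds are present in $I'$. If Check failed in $I'$, the view $V_{\rm cell}$ would give every $x_p$ a Sel fact there, and $\Phi$ would hold. So $I'$ satisfies Check and not Viol.

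By (0), Sel is empty in $I'$. The other views therefore give, in $I'$:

- a fact $\mathrm{Own}_{t_p}(x_p,u_p)$ for each $p$;
- the fact $\mathrm{Ok}(u_p,u_q)$ for all $p,q$;
- one of $\mathrm{Above}(x_p,x_q)$ and $\mathrm{NotAbove}(x_p,x_q)$ for all $p,q$.

Put $p\uparrow q$ if $\mathrm{Above}(x_p,x_q)$ holds. The failure of (1)–(5) gives (S1)–(S5), so $T$ is solvable.

For a cover $G$, the elements of $J(G)$ are the cells and the elements of $G$. Succ and $\mathrm{Kind}_\kappa$ describe the row-by-row listing of the cells. The view $V_{\rm cell}$ holds of all cells, $V_{\rm pair}$ of all pairs of cells, $V_{\rm own}$ of the pairs $(\pi(u),u)$, and $V_{\rm ok}$ of the compatible pairs. The view $W$ is false.

Both base instances below have these Succ and Kind facts, and have Ok on the compatible pairs.

(T2) Given a section $\sigma$, add $\mathrm{Sel}(x,\sigma(x))$ for all cells $x$. Add NotAbove on all pairs of cells, and $\mathrm{Own}_{t^*}(\pi(u),u)$ for all $u\in G$ and one fixed tile $t^*$. Then $\Phi$ holds. Since Check is absent and the selected elements are pairwise compatible, the view image is $J(G)$.

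(T3) Given $h:G\to T$, add Check, Cell on all cells, and $\mathrm{Own}_{h(u)}(\pi(u),u)$ for all $u\in G$. Let Above be the relation Ver of the grid, and NotAbove its complement on pairs of cells.

Sel is empty, so $\Phi$ and (0) fail. Queries (1), (2) and the second line of (3) fail by the geometry of the grid. The others fail by compatibility, the definition of a cover, and the fact that $h$ is a homomorphism. So $Q$ is false and the view image is $J(G)$. ∎

With Lemma 2(2) we obtain:

**Theorem 5.** *Every pair of disjoint NP languages reduces to some $(Q,\mathbf V)$, where $Q$ is an MDL query monotonically determined over the UCQ views $\mathbf V$.*

**Regular path views.** If the walk is closed, paths along it can replace the products in $V_{\rm pair}$ and $V_{\rm ok}$.

**Proposition 3.** *From a tiling problem $T$ one can compute a query $\exists x\,L(x,x)$, with $L$ regular, and RPQ views that simulate $T$ on covers.*

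*Proof.* A *label* is a pair $(\kappa,t)$ of a kind and a tile, where $t\in\mathrm{Init}$ if $\kappa=\mathit{first}$, and $t\in\mathrm{Fin}$ if $\kappa=\mathit{last}$. A *colour* consists of a source label $(\kappa,t)$, a target label $(\kappa',t')$, and a set of flags from $\{\mathit{prev},\mathit{down},\mathit{up}\}$, subject to three conditions.

- If $\kappa=\mathit{second}$ and $\kappa'=\mathit{first}$, it has *down*.
- If it has *down*, then $\mathrm{Ver}(t',t)$, and $\kappa$ is inner exactly when $\kappa'$ is.
- If it has *prev* and $\kappa'$ is inner, then $\mathrm{Hor}(t',t)$.

The alphabet $\Sigma$ consists of the set $C$ of colours, letters $s,o,d,e$, and letters $y_\kappa,b_\kappa,n_\kappa$ for each kind. Write $Y=\sum_\kappa y_\kappa$. The views are
$$\mathrm{Step}_\kappa=s\,y_\kappa+n_\kappa,\qquad \mathrm{Own}=s+o,\qquad \mathrm{Back}_\kappa=y_\kappa+b_\kappa,$$
$$\mathrm{Ok}=(Ys)^++d+C,\qquad W=\mathrm{Bad}+e.$$
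Let $\mathrm{Next}=\sum_{\kappa\ne\mathit{last}}\mathrm{Back}_\kappa\cdot\mathrm{Own}$. The language Bad is the union of the following, where $c,c'$ range over colours:

- (B0) $n_\kappa\,\Sigma^*(s+d)\,\Sigma^*$;
- (B1) $c\,c'\,\Sigma^*$, where the target label of $c$ is not the source label of $c'$;
- (B2) $c\cdot\mathrm{Back}_\kappa\cdot\Sigma^*$, where the target kind of $c$ is not $\kappa$;
- (B3) $\mathrm{Next}\cdot c$, where $c$ lacks *prev*;
- (B4) $c\cdot\mathrm{Next}\cdot c'$, where $c$ has *down* and $c'$ lacks *up*;
- (B5) $c\cdot\mathrm{Next}\cdot c'$, where $c$ has *up* and $c'$ lacks *down*.

Let $\hat{\mathcal K}$ arise from $\mathcal K$ by replacing each $\kappa$ with $s\,y_\kappa$. Put $L=\hat{\mathcal K}+\mathrm{Bad}+e$.

(T1) Suppose that $I\models Q$, $\mathbf V(I)\subseteq\mathbf V(I')$ and $I'\not\models Q$. Then $W$ has no loop in either view image. So $I$ has a closed walk $x_1,u_1,\dots,x_\ell,u_\ell,x_{\ell+1}=x_1$ labelled $s\,y_{\kappa_1}\cdots s\,y_{\kappa_\ell}$, with $\kappa_1\cdots\kappa_\ell\in\mathcal K$.

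Hence, for all $p,q$, the instance $I'$ has walks witnessing
$$\mathrm{Step}_{\kappa_p}(x_p,x_{p+1}),\quad \mathrm{Own}(x_p,u_p),\quad \mathrm{Back}_{\kappa_p}(u_p,x_{p+1}),\quad \mathrm{Ok}(u_p,u_q).$$
The Own and Back walks make all these elements mutually reachable. So any walk between them extends to a closed walk.

Some Step fact is witnessed by a letter $n_\kappa$, since otherwise $I'$ has a closed walk in $\hat{\mathcal K}$. By (B0), each $\mathrm{Ok}(u_p,u_q)$ is then witnessed by a colour $c(p,q)$. By (B1), each $q$ has one label that is the target label of all $c(p,q)$ and the source label of all $c(q,p)$. By (B2), this label has the form $(\kappa_q,t_q)$.

Put $p\uparrow q$ if $c(q,p)$ has *down*. Conditions (S1), (S3) and (S5) hold by the definition of labels and colours. By (B3), $c(p+1,p)$ has *prev* for $p<\ell$, which gives (S4). If $p\uparrow q$ and $p,q<\ell$, then $c(p+1,q)$ has *up* by (B4). Hence $c(q+1,p+1)$ has *down* by (B5). This is (S2), so $T$ is solvable.

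Given a cover $G$, number the cells row by row, and let $x^+$ be the cyclic successor of a cell $x$. The instance $J(G)$ has:

- $\mathrm{Step}_\kappa(x,x^+)$ for each cell $x$ of kind $\kappa$;
- $\mathrm{Own}(\pi(u),u)$ and $\mathrm{Back}_\kappa(u,\pi(u)^+)$ for each $u\in G$, where $\kappa$ is the kind of $\pi(u)$;
- Ok on the compatible pairs;
- $W$ on all pairs of distinct elements.

Both base instances below have $o$, $b_\kappa$ and $e$ exactly on the pairs in Own, $\mathrm{Back}_\kappa$ and $W$, respectively.

(T2) Given a section $\sigma$, add $s(x,\sigma(x))$ and $y_\kappa(\sigma(x),x^+)$ for each cell $x$ of kind $\kappa$. Add $d$ on the compatible pairs. Then $Q$ holds. Walks in $(Ys)^+$ join selected elements, which are compatible. There is no walk in Bad, because there are no colours and no letters $n_\kappa$. So the view image is $J(G)$.

(T3) Given $h:G\to T$, add $n_\kappa(x,x^+)$ for each cell $x$ of kind $\kappa$. Label each $u\in G$ with the kind of $\pi(u)$ and the tile $h(u)$. For each compatible pair $(u,v)$, add an edge whose colour has the labels of $u$ and $v$. It has *prev*, *down* or *up* exactly when the number of $\pi(v)$ minus that of $\pi(u)$ is $-1$, $-m$ or $m-1$, respectively. By compatibility, this is a legal colour.

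There are no walks in $\hat{\mathcal K}$ or in (B0)–(B2). A Next-walk raises the cell number by one, so no walk in (B3)–(B5) is closed. Thus $Q$ is false, and Bad adds nothing to $W$ beyond $e$. The view image is again $J(G)$. ∎

**Theorem 6.** *For queries $\exists x\,L(x,x)$ and RPQ views, monotonic determinacy is undecidable. Every pair of disjoint NP languages reduces to a monotonically determined pair of this form.*

*Proof.* The second statement follows from Lemma 2(2) and Proposition 3.

For the first, apply Proposition 3 to $T_M$. If $M$ accepts no word, then $T_M$ is unsolvable and (T1) applies. Otherwise some $\mathrm{Grid}_{m,m}$ with $m\ge2$ maps to $T_M$. This grid is a cover of itself and has a section. By (T2) and (T3), Yes and No intersect, so $Q$ is not determined at all. ∎

## 7 Datalog views

A Datalog view can use a hidden path as a clock for an enumeration. Rudolph and Thomazo [19] use enumeration in a related way to characterize existential rule queries. In this section, classes of instances are closed under isomorphism and have schemas of positive arities.

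**Lemma 4.** *Let $\mathcal C$ be a recursively enumerable class, and let $B^*$ be an instance whose only possible element is $1$. There is a Datalog program Gen such that each $\mathrm{Gen}(P_n)$ lies in $\mathcal C\cup\{B^*\}$, and each member of $\mathcal C$ is isomorphic to some $\mathrm{Gen}(P_n)$.*

*Proof.* Run an enumerator of $\mathcal C$ for $n$ steps. Let $B_n$ be the last instance completely printed, renamed into $[n]$, or $B^*$ if there is none. Apply Fact 1. ∎

**Theorem 7.** *There is an MDL query $Q$, monotonically determined over Datalog views $\mathbf V$, such that $(Q,\mathbf V)$ is coNP-hard.*

*Proof.* Apply Lemma 4 to the digraphs that are not 3-colourable, with $B^*$ a loop. Let $\Phi$ say that there is a marked walk. With $a,b$ ranging over $\{1,2,3\}$, the views are
$$E(x,y):=(\Phi\wedge\mathrm{Gen}(x,y))\vee\bigvee_{a\ne b}\big(\mathrm{Edge}(x,y)\wedge C_a(x)\wedge C_b(y)\big),$$
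$$W:=\bigvee_{a\ne b}\exists x\;C_a(x)\wedge C_b(x).$$
Put $Q:=\Phi\vee W$.

If $I\models\Phi$, then some $\mathrm{Gen}(P_n)$ maps into the graph $E$ of $\mathbf V(I)$, so that graph is not 3-colourable. If $I'\not\models Q$, then the relations $C_a$ properly colour the graph $E$ of $\mathbf V(I')$. As $W$ is a view, monotonic determinacy follows.

A digraph that is not 3-colourable is, up to isomorphism, the view image of some $P_n$, so it lies in Yes. A 3-colourable digraph is the view image of a properly coloured copy of itself, so it lies in No. ∎

For any monotonically determined Datalog query and views, Yes and No are recursively enumerable. By Lemma 1, no member of Yes maps to a member of No. There is no further restriction.

**Theorem 8.** *Let $\mathcal Y$ and $\mathcal N$ be nonempty recursively enumerable classes over a schema $\tau$, such that no member of $\mathcal Y$ maps to a member of $\mathcal N$. Then there is a Datalog query, monotonically determined over Datalog views with schema $\tau\cup\{W\}$, such that $\mathcal Y\subseteq\mathrm{Yes}$ and $\mathcal N\subseteq\mathrm{No}$. In particular, there may be no computable separator.*

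*Proof.* Add to $\mathcal Y$ the one-element instance with all facts, and add to $\mathcal N$ the empty instance. This preserves the hypothesis. Using these two instances as $B^*$, Lemma 4 gives programs $\mathrm{Gen}_1$ for $\mathcal Y$ and $\mathrm{Gen}_0$ for $\mathcal N$.

The base schema consists of copies 1 and 0 of Succ, Begin and End. Run $\mathrm{Gen}_b$ on copy $b$, restricted to the elements that lie on marked walks. This restriction is Datalog-definable. Each view in $\tau$ is the union of the two corresponding outputs. The view $W$ is Uneven on copy 0. The query $Q$ says that $W$ holds or that copy 1 has a marked walk.

The path $P_n$ in copy $b$ has view image $\mathrm{Gen}_b(P_n)$, and it satisfies $Q$ exactly when $b=1$. This gives the two inclusions.

If copy 1 of $I$ has a marked walk, then a member of $\mathcal Y$ maps to $\mathbf V(I)$. Since $W$ is a view, it remains to show that $\mathbf V(I')$ maps to a member of $\mathcal N$ whenever $I'\not\models Q$.

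In such an $I'$, the program $\mathrm{Gen}_1$ outputs nothing. If copy 0 has no marked walk, the view image is empty. Otherwise all its marked walks have the same length $n$. Splicing a prefix of one marked walk to a suffix of another shows that each element on them has a unique position. It also shows that the position map is a homomorphism from the restriction of copy 0 to $P_n$. So $\mathbf V(I')\to\mathrm{Gen}_0(P_n)$.

Finally, let $L_1,L_0$ be disjoint recursively enumerable sets of positive integers that no decidable set separates. Take for $\mathcal Y$ the paths $P_k$ with $k\in L_1$, and for $\mathcal N$ those with $k\in L_0$. The hypothesis holds, since $P_k\to P_l$ only when $k=l$. A computable separator would separate $L_1$ from $L_0$. ∎

Taking $\mathcal N$ to be the complement of $\mathcal Y$ shows that a complete rewriting language for Datalog must express every decidable query preserved under homomorphisms.

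## 8 Non-rewritability

The coNP and NP-pair bounds exclude efficient separators only under complexity assumptions. For logics we obtain an unconditional result. Let $C^k_{\infty\omega}$ be infinitary logic with counting quantifiers and $k$ variables. Every sentence of stratified Datalog, or of fixpoint logic with counting, is equivalent to a sentence of some $C^k_{\infty\omega}$ (see [17]).

We use Hella's *bijective $k$-pebble game* [15]. In each round, Spoiler lifts a pair of pebbles and Duplicator offers a bijection between the two structures. Spoiler then places the pair on an element and its image. If Duplicator can keep the pebbled pairs a partial isomorphism forever, the structures agree on all sentences of $C^k_{\infty\omega}$.

**Theorem 9.** *In each of the following cases, some monotonically determined query has no rewriting in any $C^k_{\infty\omega}$:*

1. *FGDL queries over FGDL and CQ views;*
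2. *MDL queries over UCQ views;*
3. *queries $\exists x\,L(x,x)$ over RPQ views.*

*Proof.* We use a version of the parity tiling of [2, 4]. A tile of $T_\oplus$ is a partial map $\beta$ from the sides north, east, south and west to $\mathbb Z_2$. Its values sum to 1 if it is undefined on both west and south, and to 0 otherwise. The relations are as follows.

- $\mathrm{Hor}(\beta,\beta')$ holds if $\beta(\text{east})$ and $\beta'(\text{west})$ are defined and equal, and the two tiles are defined on the same subset of {north, south}.
- $\mathrm{Ver}(\beta,\beta')$ holds if $\beta(\text{north})$ and $\beta'(\text{south})$ are defined and equal, and the two tiles are defined on the same subset of {east, west}.
- Init contains the tiles undefined on west and south. Fin contains those undefined on north and east.

In a tiling, undefined sides propagate along the borders from the two corners. So each tile is defined exactly on the sides where its cell has a neighbour. The tiling then assigns bits to the grid edges, with an odd sum at $(1,1)$ and an even sum at every other cell. This is impossible, since each edge is counted twice. So $T_\oplus$ is unsolvable.

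Fix $k\ge1$ and $m>k$. Following [6], define covers $G_0$ and $G_1$ of $\mathrm{Grid}_{m,m}$. The elements over a cell, its *fibre*, are the assignments of bits to its incident edges with even sum. The only exception is that in $G_1$ the sum at $(1,1)$ is odd. Elements over adjacent cells are related if they agree on the common edge. Init and Fin are the two corner fibres.

The zero assignments form a section of $G_0$, and $G_1\to T_\oplus$. Apply any of Propositions 1–3 to $T_\oplus$. The resulting query is monotonically determined, with $J(G_0)\in\mathrm{Yes}$ and $J(G_1)\in\mathrm{No}$. It remains to win the game on these two instances.

For an undirected grid walk $z$ from $(1,1)$ to a cell $r$, let $f_z$ flip the bit of every edge that $z$ traverses an odd number of times. For each cell other than $r$, this maps its fibre in $G_0$ bijectively to its fibre in $G_1$, and it preserves agreement on edges. In all three constructions, the facts of $J(G)$ depend only on the cells, the projection $\pi$, equality, and the relations of $G$ among their arguments. So $f_z$, extended by the identity on cells, is an isomorphism between $J(G_0)$ and $J(G_1)$ outside the fibre of $r$.

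A *cross* is the union of a row and a column. Duplicator maintains a walk $z$ ending in a cross whose fibres contain no pebble, such that $f_z$ pairs the pebbled elements. Initially $z$ is the trivial walk.

Suppose Spoiler lifts a pair of pebbles. For each cell $c$, Duplicator chooses a cross that avoids $c$ and the cells whose fibres are still pebbled. This is possible since at most $k<m$ cells must be avoided. The new cross meets the old one, so $z$ extends inside the old cross to a walk $z_c$ ending in the new one. She offers $f_{z_c}$ on the fibre of $c$, and the identity on cells.

The extension uses only edges within the old cross, so $f_{z_c}$ agrees with $f_z$ on the remaining pebbles. If Spoiler plays in the fibre of $c$, she continues with $z_c$. If he plays on a cell, she keeps $z$. In both cases the invariant is preserved. ∎

Every bold entry of Table 1 includes case 1 or case 2 of Theorem 9. Together with Theorems 2–5, 7 and 8, this completes the proof of Theorem 1.

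## 9 Conclusion

The previously known cases of Datalog rewritability are the only ones in Table 1. In every other case no fixpoint logic with counting suffices, and we have determined the exact complexity of answering the query from the views. The boundary is narrow: in Theorem 3, all views but one are CQs, and all views but one are frontier-guarded.

Some finer cases remain. Our constructions for mixed views use guarded intensional relations of arity greater than one, and we do not know what happens for Datalog queries over a mix of MDL and CQ views. Theorem 6 uses a cycle in the query. It would be useful to know exactly which shapes of conjunctive regular path queries keep the decidability and rewritability of RPQs.
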